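\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\ff}{{\bf f}}
\newcommand{\FF}{{\bf F}}
\newcommand{\hh}{{\bf h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Orb}{Or}

\begin{document}
\title[Strange duality for toric hypersurfaces and complete intersections]{Strange duality for toric hypersurface\\ and complete intersection singularities}
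\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Ebeling and Takahashi showed that a duality between eight virtual singularities interchanges Dolgachev and Gabrielov numbers and relates the monodromy to a Poincar\'e series. We extend both statements to weighted homogeneous isolated singularities with arbitrary positive $a$-invariant. The first holds for all such hypersurfaces in Gorenstein toric threefolds, where transposition also induces the duality of cusp singularities. The second holds for all such complete intersections, in any dimension and codimension.
\end{abstract}
\maketitle

\section*{Introduction}

Arnold's strange duality \cite{A} is an involution on the 14 exceptional unimodal singularities which interchanges their Dolgachev and Gabrielov numbers. W.~Ebeling and C.~T.~C.~Wall \cite{EW} extended it to certain isolated complete intersection singularities (ICIS) in $\CC^4$ and to \emph{virtual} singularities. Ebeling and A.~Takahashi explained these dualities by the Berglund--H\"ubsch transposition \cite{BH}. They treated invertible polynomials in three variables in \cite{ET1}, added symmetry groups in \cite{ET2}, and treated seven families of $4\times3$-matrices in \cite{ET3}. In \cite{ET4} they realized the eight virtual quadrangle ICIS by equations and proved two theorems about them. The Gabrielov numbers of each are the Dolgachev numbers of its dual. Its reduced monodromy zeta function is the Poincar\'e series of the dual quadrangle singularity, multiplied by a factor which records the orbits of the $\CC^*$-action. Both theorems are verified case by case, and the $a$-invariant is one in all eight cases.

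Our aim is to prove these statements for arbitrary exponents and any number of monomials. We replace the exponent matrix by a pair of lattice polygons. One polygon defines a Gorenstein toric threefold, the other is the Newton polygon of a weighted homogeneous function on it, and transposition interchanges the two. We assume only that the zero set has an isolated singularity and positive $a$-invariant. We show that the transpose has the same properties and that Dolgachev and Gabrielov numbers are interchanged. Moreover, the two associated cusp singularities become dual cusps when one of them is divided by a finite symmetry group (Theorem~\ref{thm:main}).

A polygon of lattice width one gives a threefold $xy=z^pw^q$, so its hypersurfaces are complete intersections in $\CC^4$. As a Newton polygon it gives a virtual singularity. We obtain a duality between infinitely many virtual ICIS, each with two pairs of Dolgachev numbers and two pairs of Gabrielov numbers (Theorem~\ref{thm:virt}). The eight singularities of \cite{ET4} are among them, and the zeta function formula holds for the whole class (Theorem~\ref{thm:zeta}).

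Finally we drop the binomial equation. Every weighted homogeneous ICIS with positive $a$-invariant has a transposed function which satisfies the zeta function formula (Theorem~\ref{thm:all}). For surfaces this again gives the equality of Dolgachev and Gabrielov numbers, but in a weaker sense: the transposed function lives in higher dimension, and its Gabrielov numbers are read off from the monodromy. The formula cannot be extended to all Gorenstein singularities (Remark~\ref{rem:sharp}).

Several ideas are borrowed. Transposition for toric varieties goes back to Clarke \cite{C}. For Calabi--Yau hypersurfaces it was formulated with pairs of polytopes in \cite{ACG1}, and there it need not preserve quasismoothness \cite[Example~6.7]{ACG2}. The relation between Arnold's 14 triples and dual cusps is due to Nakamura \cite{N}, see also \cite{Lo}. The polynomials defining our virtual singularities are among the $0$-mutable polynomials of \cite{CFP}. The orbit factor comes from \cite{EG1}, and the comparison of zeta functions torus by torus follows \cite{EG2}. For special Calabi--Yau families, Poincar\'e series were related to the monodromy of the transpose in \cite{Ta,Ga}.

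\section{Pairs of polygons}

Let $M$ and $N$ be lattices of rank three with a non-degenerate pairing $\langle\ ,\ \rangle\colon M\times N\to\ZZ$. It need not be unimodular. We regard $M\subset N^*$ and $N\subset M^*$ as sublattices of finite index. Let $m_0\in N^*$ and $n_0\in M^*$ be primitive, and let
\[
P\subset\{\langle\,\cdot\,,n_0\rangle=1\}\subset M_\RR,\qquad Q\subset\{\langle m_0,\,\cdot\,\rangle=1\}\subset N_\RR
\]
be two-dimensional convex polygons with vertices in $M$ and $N$ such that $\langle P,Q\rangle\ge0$. Put $M_0=M\cap n_0^\perp$ and $N_0=N\cap m_0^\perp$. For an edge $e$ of $Q$, let $\ell_e$ be its lattice length in $N$ and $s_e\in N^*$ the corresponding primitive inner normal of the cone over $Q$. For an edge of $P$ we define $\ell_e$ and $s_e$ using $M$ and $M^*$.

The Gorenstein toric threefold $V=\operatorname{Spec}\CC[Q^\vee\cap N^*]$ consists of a torus $T$, an orbit $O_b$ for each vertex $b$ of $Q$, an orbit $O_e$ for each edge, and the origin. We write $\chi^\mu$ for the monomial with exponent $\mu\in N^*$. The monomial $\chi_0=\chi^{m_0}$ vanishes simply along every $O_b$. Near $O_e$, where $e=[b,b']$, the variety $V$ is given by
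\begin{equation}\label{eq:chart}
uv=\chi_0^{\ell_e},\qquad s\in\CC^*.
\end{equation}
Here $s=\chi^{s_e}$, and $u,v$ are monomials vanishing on $O_b$ and $O_{b'}$ respectively. Let
\[
f=\sum_{m\in P\cap M}a_m\chi^m,\qquad X=\{f=0\}\subset V,\qquad Z=\{f-\chi_0=0\}\subset V .
\]
We always assume that $a_m\neq0$ at the vertices of $P$. When we speak of $X$, the coefficients are general. For the grading $\deg\chi^\mu=\langle\mu,n_0\rangle$, the function $f$ has degree one. By adjunction, the $a$-invariant of $X$ is $\delta=1-\langle m_0,n_0\rangle$.

\begin{definition}
The pair $(P,Q)$ is \emph{admissible} if all non-constant monomials on $V$ have positive degree, $\delta>0$, and the scheme $X\setminus\{0\}$ is smooth.
\end{definition}

Let $\widehat G\subset T$ be the subgroup on which all $\chi^m$, $m\in P\cap M$, agree. Its character group is $N^*/M_0$. Let $G\subset\widehat G$ be the subgroup on which they also agree with $\chi_0$. It has order $\delta\,[N^*:M]$.

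\section{An extension of the Berglund--H\"ubsch transposition}

The \emph{transpose} of $(P,Q)$ is the pair $(Q,P)$. We mark the objects belonging to it by a tilde. If both polygons are unimodular triangles, then $V=\CC^3$, $\chi_0=xyz$, and $\wt f$ is the Berglund--H\"ubsch transpose of the invertible polynomial $f$.

\begin{proposition}\label{prop:edges}
Let $(P,Q)$ be admissible. Then $(Q,P)$ is admissible. Every vertex of $Q$ is orthogonal to a vertex of $P$, and every edge $e=[b,b']$ of $Q$ is of exactly one of the following types.
\begin{itemize}
\item[(A)] It is orthogonal to a vertex $m'$ of $P$.
\item[(B)] There is an edge $[m,m']$ of $P$ such that, for a suitable labelling of the end points,
\[
\langle m,b\rangle=1,\qquad \langle m,b'\rangle=\langle m',b\rangle=0,\qquad \langle m',b'\rangle=c\ge1 .
\]
\end{itemize}
The edge in {\rm(B)} is unique. We call it the partner of $e$. Both partners have length one.
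\end{proposition}

\begin{proof}
The surface $X$ is Cohen--Macaulay, so $X\setminus\{0\}$ is connected. Being smooth, it is irreducible, and it meets $T$. Hence $f$ does not vanish identically on any $O_b$. This means that $P$ meets every side of the polygon
\[
\Delta=Q^\vee\cap\{\langle\,\cdot\,,n_0\rangle=1\}.
\]
The corners of $\Delta$ correspond to the edges of $Q$, and (A) says that the corner belongs to $P$.

Suppose that the corner of $e$ is not in $P$. Then $O_e\subset X$. A variety is smooth along a smooth Cartier divisor, so $\ell_e=1$. Moreover $f$ contains a monomial $\chi^m$ which is linear in $u,v$. In the affine coordinates $(i,j)=(\langle\cdot,b\rangle,\langle\cdot,b'\rangle)$ on $\Delta$ we may assume that $m=(1,0)$. Let $m'=(0,c)$ be the point of $P\cap b^\perp$ nearest to the corner. The only integral points of the quadrant with $ci+j<c$ are the points $(0,j)$ with $j<c$. Hence $[m,m']$ is an edge of $P$ with inner normal $cb+b'-cn_0$. It cuts off the corner, and (B) holds. Its length is one because $\langle m-m',b\rangle=1$.

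It follows that every vertex of $P$ lies on a side of $\Delta$, and that every edge of $P$ lies on a side or cuts off a corner. The inner normals $b$ and $cb+b'-cn_0$ of these edges take the positive values $1$ and $1+c\delta$ on $m_0$. So $m_0$ is interior to the cone over $P$, and the grading of $\wt V$ is positive. The number $\delta$ is symmetric.

The general function $\wt f$ has a smooth zero scheme of codimension one on each orbit of dimension two or three. On a one-dimensional orbit, either $\wt f$ restricts to a monomial, or, by (B), $\wt V$ is smooth and a normal derivative of $\wt f$ restricts to a monomial. So $(Q,P)$ is admissible.

Finally, for any edge as in (B), the form $cb+b'-cn_0$ vanishes on it and is positive on $m_0$. It is therefore the inner normal, and the edge cuts off the corner of $e$. This excludes (A) and proves the uniqueness.
\end{proof}

From now on $(P,Q)$ is admissible. For an edge $e$ of $Q$ put $c=0$ and $\mu_e=m'$ in case (A), and $\mu_e=cm+m'$ in case (B). The vector $\mu_e-cm_0$ vanishes on $e$ and has degree $1+c\delta$. Hence there is a positive integer $k_e$ with
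\begin{equation}\label{eq:k}
\mu_e-cm_0=k_es_e,\qquad k_e\deg s_e=1+c\delta .
\end{equation}
Symmetrically, for an edge $e$ of $P$ we have a primitive vector $\nu_e\in N$, equal to the orthogonal vertex of $Q$ or to $cb+b'$, and a positive integer $k_e$ with
\begin{equation}\label{eq:nu}
\nu_e-cn_0=k_es_e,\qquad \langle m_0,\nu_e\rangle=c+1 .
\end{equation}

\section{Virtual singularities}\label{sect:virt}

Suppose that $P$ has width one. This means that $M$ has a basis $m_1,m_2,\tau$ such that $P$ is the convex hull of the segments $[m_1,m_1+p\tau]$ and $[m_2,m_2+q\tau]$, where $p\ge0$ and $q\ge1$. We fix such a basis. In the dual basis, the semigroup $P^\vee\cap M^*$ is generated by
\[
x=(0,0,1),\quad y=(p,q,-1),\quad z=(1,0,0),\quad w=(0,1,0).
\]
We use the same letters for the monomials. Then $\wt V=\{xy=z^pw^q\}$, $\wt\chi_0=zw$, and $\wt X$ is an ICIS in $\CC^4$. The four vectors are the normals of the edges $e_x,e_y,e_z,e_w$ of $P$, which have lengths $1,1,q,p$. The edge $e_w$ is absent if $p=0$. We write $k_x,k_y,k_z,k_w$ for the numbers $k_e$. Since $\deg zw<1$, the transpose of \eqref{eq:k} gives
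\begin{equation}\label{eq:two}
k_z\ge2,\qquad k_w\ge2 .
\end{equation}

\begin{definition}
The \emph{virtual singularity} of $(P,Q)$ is the global function $\FF=\ff-\chi_0$ on $V$, where
\[
\ff=\chi^{m_1}\eta^p+\chi^{m_2}\eta^q,\qquad \eta=1+\chi^\tau .
\]
If $Q$ also has width one, we call $\FF$ a \emph{virtual ICIS} and $\wt\FF$ its \emph{dual}.
\end{definition}

The virtual singularities of \cite{ET4} are pairs of polynomials $(\hh_1,\hh_2)$. In each case, the substitution in Table~\ref{Tab1} preserves $V=\{\hh_1=0\}$ and transforms $\hh_2-zw$ into a function $\ff-zw$. This function is of the above form, up to rescaling it and the variables.

\begin{table}[ht]
\footnotesize
\begin{tabular}{|c|c|c|c|c|}
\hline
Name & $\hh_1$ & $\hh_2$ & Substitution & $\ff$\\
\hline
$J'_{2,-1}$ & $xy-w^2$ & $-x^2z+yw+z^2+xw^2$ & $w\mapsto w-x^2,\ y\mapsto y-2xw+x^3$ & $z^2+w(y-2xw+x^3)$\\
$K'_{1,-1}$ & $xy-w^2$ & $-x^2w+z^2+yz+xw^2$ & $z\mapsto z-x^2$ & $yz+(z-x^2)^2$\\
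$K^\flat_{1,-1}$ & $xy-w^2$ & $-x^2w+z^2+yz+x^2z$ & $z\mapsto z-x^2$ & $(z-x^2)(z+y)$\\
$L_{1,-1}$ & $xy-zw$ & $-x^2w+z^2+yw+xw^2$ & $z\mapsto z-x^2,\ y\mapsto y-xw$ & $yw+(z-x^2)^2$\\
$L^\sharp_{1,-1}$ & $xy-zw$ & $-x^2w+z^2+yw+x^2z$ & $z\mapsto z-x^2,\ y\mapsto y-xw$ & $z(z-x^2)+w(y-xw)$\\
$M_{1,-1}$ & $xy-w^2$ & $-yz+xw+z^3+w^2$ & $w\mapsto w-y,\ x\mapsto x-2w+y$ & $z^3+w(x-2w+y)$\\
$M^\sharp_{1,-1}$ & $xy-zw$ & $-z^2+yw+x^2w+yz$ & $z\mapsto z+y,\ x\mapsto x+w$ & $w(x+w)^2-z(z+y)$\\
$I_{1,-1}$ & $xy-w^3$ & $-xw+z^2+yz+xz$ & $z\mapsto z-x$ & $(z-x)(z+y)$\\
\hline
\end{tabular}
\smallskip
\caption{The virtual quadrangle singularities in toric form}\label{Tab1}
\end{table}

\section{Dolgachev numbers}

Let $(P,Q)$ again be any admissible pair. The group $\widehat G$ acts freely on $X\cap T$.

\begin{definition}
The \emph{Dolgachev numbers} of $X$ are the orders of the isotropy groups of the $\widehat G$-orbits in $X\setminus(T\cup\{0\})$. We allow the value one.
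\end{definition}

\begin{proposition}\label{prop:dol}
These orbits consist of $\ell_e$ orbits for each edge $e$ of $P$. The orbits belonging to $e$ have cyclic isotropy groups of order $k_e$.
\end{proposition}

\begin{proof}
The function $f$ has zeros on $O_b$ only if $e=P\cap b^\perp$ is an edge, say $e=[m,m+\ell_e\theta]$. Then $\chi^\theta$ identifies $O_b/\widehat G$ with $\CC^*$, and $f/\chi^m$ restricts to a general polynomial of degree $\ell_e$ in $\chi^\theta$. This gives $\ell_e$ orbits. Their stabilizer in $T$ is the one-parameter subgroup $b=\nu_e$.

The orbit $O_{[b,b']}$ meets $X$ only if $[b,b']$ is of type (B), with partner $e=[m,m']$. It is then a single $\widehat G$-orbit in $X$. Its stabilizer in $T$ consists of the elements $b(\lambda')b'(\lambda)$, and the condition $\chi^m=\chi^{m'}$ reads $\lambda'=\lambda^c$.

So in both cases the isotropy group is $\nu_e(\CC^*)\cap\widehat G$. By \eqref{eq:nu} we have $\langle M_0,\nu_e\rangle=k_e\ZZ$.
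\end{proof}

The order of an isotropy group is also the multiplicity of the orbit as a fibre of the quotient map. This form of the definition carries over to virtual singularities. The zero set of $\FF$ is described by the two trinomial equations
\[
\eta=1+\chi^\tau,\qquad \chi_0=\chi^{m_1}\eta^p+\chi^{m_2}\eta^q .
\]
We attach to them the ratios $\rho_1=\chi^\tau$ and $\rho_2=\chi^{m_1-m_2}\eta^{p-q}$ of the terms on the right. They take the place of the two faces of the Newton polyhedron used in \cite{ET3,ET4}.

\begin{definition}
The \emph{Dolgachev numbers} $\alpha_1,\alpha_2;\alpha_3,\alpha_4$ of $\FF$ are the multiplicities of the zeros and poles of $\rho_1$, and of the zeros and poles of $\rho_2$, on $\FF^{-1}(0)\setminus\{0\}$.
\end{definition}

\begin{proposition}\label{prop:vdol}
The surface $\FF^{-1}(0)\setminus\{0\}$ is smooth, these multiplicities are well defined, and
\begin{equation}\label{eq:four}
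(\alpha_1,\alpha_2;\alpha_3,\alpha_4)=(k_x,\ k_y;\ qk_z+p-q,\ pk_w+q-p).
\end{equation}
\end{proposition}

\begin{proof}
Let $Z=\FF^{-1}(0)$. The part of $\ff$ supported on an edge is a monomial times a power of a binomial. As in the previous proof, $Z\setminus(T\cup\{0\})$ therefore consists of one $\widehat G$-orbit $\Gamma_e$ for each edge $e$ of $P$. We claim that $Z$ is smooth along $\Gamma_e$, and that along this curve
\begin{equation}\label{eq:ord}
\ord\chi^\mu=\ell_e\langle\mu,\nu_e\rangle\quad(\mu\in N^*),\qquad \ord\eta=1\quad\text{if } e=e_z,e_w .
\end{equation}

Let $\ell_e\ge2$, say $e=e_z$. Then $e$ is of type (A), and $\chi^{m_1}$ is locally divisible by $\chi_0^2$ by \eqref{eq:two}. Hence $\FF=\chi^{m_2}\eta^q-\chi_0\cdot(\text{unit})$, where $\chi^{m_2}$ is a unit and $\eta,\chi_0$ are part of a coordinate system. This gives the claim.

Let $\ell_e=1$. In case (A), $\FF|_{O_b}$ has a simple zero, so $Z$ is transversal to $O_b$. In case (B),
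\begin{equation}\label{eq:B}
\ff=g(s)u+g'(s)v^c+(\text{terms in }u^iv^j\text{ with }ci+j>c)
\end{equation}
with non-zero monomials $g,g'$. Since $\chi_0=uv$, the surface $Z$ is smooth with $\ord v=1$ and $\ord u=c$. This proves the first formula in \eqref{eq:ord}. If $e=e_z$, it shows that $\chi^{m_2}$, $\chi_0$, $\chi^{m_1}$ have the orders $c$, $c+1$, $c+k_z$, and that $\ord\eta\ge0$. The equation $\chi^{m_2}\eta=\chi_0-\chi^{m_1}\eta^p$ and \eqref{eq:two} now give $\ord\eta=1$. The edge $e_w$ is treated in the same way.

By \eqref{eq:nu} and \eqref{eq:ord}, the divisor of $\rho_1$ is $k_x\Gamma_{e_x}-k_y\Gamma_{e_y}$. Along these two curves $\eta$ and $\eta/\chi^\tau$ respectively are units, so $\rho_2$ is a unit. Along $\Gamma_{e_z}$ and $\Gamma_{e_w}$ the orders of $\rho_2$ are $qk_z+p-q$ and $-pk_w+p-q$. If $p>0$, then $\eta$ has no zero on $Z\cap T$. If $p=0$, then it has a simple zero along the curve $\{\chi^\tau=-1,\ \chi^{m_1}=\chi_0\}$, where $\rho_2$ has a pole of order $q$.
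\end{proof}

\begin{remark}
Outside the origin, $\FF$ has exactly $|G|$ critical points, all of type $A_1$. (On the singular locus of $V$ we mean critical points of the restriction.) Indeed, on $V\setminus T$ the function $\FF$ is weighted homogeneous, so it can only be critical where it vanishes, and there Proposition~\ref{prop:vdol} applies. Let $\beta_x,\beta_y,\beta_z,\beta_w>0$ be the degrees of the coordinates of $\wt V$, so that $m_0=\beta_zm_1+\beta_wm_2+\beta_x\tau$. On $T$, the equation $d\FF=0$ reads
\[
\chi^{m_1}\eta^p=\beta_z\chi_0,\qquad \chi^{m_2}\eta^q=\beta_w\chi_0,\qquad \chi^\tau=\beta_x/\beta_y .
\]
This defines a reduced coset of $G$.
\end{remark}

\section{Gabrielov numbers}

In this section $(P,Q)$ is any admissible pair, and the coefficients of $f$ need not be general. Let $e$ be an edge of $Q$, and consider the function $\eps f-\chi_0$ for small $\eps$ on a slice $s=\text{const}$ of \eqref{eq:chart}. If $\ell_e=1$, it has a unique critical point near $O_e$, and we let $\varphi_e(\eps,s)$ be the critical value. If $\ell_e\ge2$, let $\varphi_e(\eps,s)$ be the value at the singular point of the slice. By homogeneity, the first non-zero term of $\varphi_e$ as a series in $\eps$ is a monomial in $s$.

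\begin{definition}
Let $\gamma_e$ be the exponent of $s$ in this term. The \emph{Gabrielov numbers} of $f$ are the numbers $\gamma_e$, each repeated $\ell_e$ times.
\end{definition}

For $f=x^{\gamma_1}+y^{\gamma_2}+z^{\gamma_3}$ these are the three exponents. We let $\widehat G$ act on $\eps$ by the character of $\chi_0/f$.

\begin{proposition}\label{prop:gab}
We have $\gamma_e=k_e$. Near $O_e\times\{0\}$, the hypersurface $\{\eps f=\chi_0\}\subset V\times\CC$ is $\widehat G$-equivariantly isomorphic to
\begin{equation}\label{eq:model}
u_1v_1=(\eps^{c+1}s^{k_e})^{\ell_e},
\end{equation}
where $u_1,v_1$ agree with $u,v$ for $\eps=0$ up to invariant units.
\end{proposition}

\begin{proof}
In case (A), $f$ is $s^{k_e}$ times an invariant unit, and $\varphi_e=\eps a_{m'}s^{k_e}+O(\eps^2)$. By the implicit function theorem we can solve $\chi_0=\eps f$ for $\chi_0$. The solution is $\eps s^{k_e}$ times an invariant unit in $u,v,s,\eps$. We insert it into \eqref{eq:chart} and absorb the unit into $u$.

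In case (B), $f$ has the form \eqref{eq:B}. The substitution $u=\eps^cu'$, $v=\eps v'$ gives
\[
\eps f-uv=\eps^{c+1}\bigl(gu'+g'v'^c-u'v'+O(\eps)\bigr).
\]
For $\eps=0$ the bracket has a non-degenerate critical point at $v'=g$, $u'=cg'g^{c-1}$, with value
\[
g^cg'=a_m^ca_{m'}\,\chi^{cm+m'-cm_0}=a_m^ca_{m'}\,s^{k_e}.
\]
So $\varphi_e$ is $\eps^{c+1}s^{k_e}$ times an invariant unit. The group $\widehat G$ acts transitively on $O_e$ with finite stabilizer. The equivariant Morse lemma with parameters gives $\eps f-uv=\varphi_e-u_1v_1$, and we absorb the unit into $u_1$.
\end{proof}

In \cite{ET1,ET3,ET4} the Gabrielov numbers are defined by the type of a cusp singularity. We now show that the numbers $\gamma_e$ determine this type.

We recall some facts on cusps, see \cite{H,N,Lo,NW}. A \emph{cusp} is a normal surface singularity resolved by a cycle of rational curves $E_j$. We call $(-E_j^2)_j$ a \emph{resolution cycle}. The link is a torus bundle over the circle. Let $H$ be the first homology group of the fibre and $\Phi$ the monodromy. On the infinite cyclic covering, the meridians of the curves are vectors $h_j\in H$, $j\in\ZZ$, with
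\[
h_{j-1}+h_{j+1}=-E_j^2\,h_j .
\]
The cones spanned by consecutive vectors fill one of the four open quadrants $C$ bounded by the irrational eigenlines of $\Phi$. The triple $(H,C,\Phi)$ determines the singularity, and every $\Phi$-invariant unimodular subdivision of $C$ gives a resolution. The \emph{dual cusp} is the one with lattice $H^*$ and the open dual cone $C^*$.

If $(\gamma_1,\gamma_3,\gamma_2,\gamma_4)$ is a resolution cycle of the dual cusp, then by \cite{Ka,N} the cusp is
\begin{equation}\label{eq:T2}
xy=z^{\gamma_1}+w^{\gamma_2},\qquad zw=x^{\gamma_3}+y^{\gamma_4}.
\end{equation}
This includes the hypersurface cusps: if $\gamma_2=1$, elimination of $w$ gives $xyz=z^{\gamma_1+1}+x^{\gamma_3}+y^{\gamma_4}$, and the cycle blows down to $(\gamma_1,\gamma_3-1,\gamma_4-1)$.

\begin{definition}
As in \cite{ET4}, a virtual ICIS \emph{has the Gabrielov numbers} $\gamma_1,\gamma_2;\gamma_3,\gamma_4$ if the germ of $\FF^{-1}(0)$ at the origin is isomorphic to \eqref{eq:T2}.
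\end{definition}

If all $\gamma_i\ge2$, then the cycle is minimal, and the germ determines the two pairs.

Choose a smooth toric surface whose fan refines the normal fan of $Q$ in $N^*/\ZZ m_0$. Let $D_j$ be its boundary curves in cyclic order. Lift the generators of the rays to vectors $s_j\in N^*$ with $\min_Qs_j=0$. If $s_j=s_e$ for an edge $e$, put $\ell_j=\ell_e$ and $k_j=k_e$. Otherwise put $\ell_j=k_j=0$.

\begin{proposition}\label{prop:cusp}
The germ $(Z,0)$ is a cusp, and $(\ell_jk_j-D_j^2)_j$ is a resolution cycle of its dual.
\end{proposition}

\begin{proof}
\emph{Step 1: a partial resolution.} Choose $\kappa>0$ with $\kappa n_0\in N$, and let $\lambda\ast$ denote the action of this one-parameter subgroup. Put $\eps=\lambda^{\kappa\delta}$ and
\[
Z'=\{(a,\lambda)\in(V\setminus\{0\})\times\CC \mid \eps f(a)=\chi_0(a)\}/\CC^*,\qquad t(a,\lambda)=(t\ast a,t^{-1}\lambda).
\]
The map $(a,\lambda)\mapsto\lambda\ast a$ is the weighted blow-up $Z'\to Z$. Its exceptional set $\{\lambda=\chi_0=0\}$ is a cycle of smooth rational curves $E_b$, one for each vertex of $Q$, with one node for each edge.

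Near $O_b\times\{0\}$ we can solve the equation for $\chi_0$. So along $E_b$, away from the nodes, $Z'$ is isomorphic to the toric surface $(O_b\times\CC)/\CC^*$. The complement of $E_b$ in a neighbourhood has first homology group $N/\ZZ b$, and the meridian of $E_b$ is a positive multiple of $n_0$.

Let $e=[b,b']$. By \eqref{eq:k}, the vector $k_es_e-m_0$ has degree $\theta_e=(c+1)\delta>0$. Hence \eqref{eq:model} shows that near the node $Z'$ is isomorphic to the strict transform of the subtorus $\{\chi_0=s^{k_e}\}$. This is the toric surface with the lattice and cone
\[
N_e=N\cap(k_es_e-m_0)^\perp,\qquad C_e=\RR_{\ge0}(n_0+\theta_eb)+\RR_{\ge0}(n_0+\theta_eb').
\]
On the overlap with the chart of $E_b$, the function $v_1/v$ has winding number zero along every loop, because its restriction to $E_b$ extends over the node as a unit. Since $v,s$ are coordinates on $O_b$, the homology groups are identified by the projection $N_e\to N/\ZZ b$. This is an isomorphism, as $\langle k_es_e-m_0,b\rangle=-1$.

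Thus $(Z,0)$ is an isolated singularity. It is Cohen--Macaulay, hence normal. Resolving the nodes torically, we see that it is a cusp. Its lattice $H$ and monodromy $\Phi$ are obtained by gluing the lattices $N_e$ and $N/\ZZ b$, and $C$ is the union of the cones $C_e$ and their translates under $\Phi$.

\emph{Step 2: the forms $s_e|_{N_e}$ lie in $C^*$.} Let $\psi$ be the $\Phi$-invariant function on $C$ which equals $s_e/\deg s_e$ on $C_e$. It has the value one on both generators of $C_e$, so it is positive and continuous. Let $e_+=[b',b'']$ be the next edge. In $N_\RR/\RR b'$ the cone $C_{e_+}$ is generated by $n_0$ and $n_0+\theta_{e_+}b''$. On the second vector $s_e/\deg s_e$ is greater than one. So $\psi$ is locally the minimum of its linear pieces, and therefore concave on $C$. It follows that $s_e/\deg s_e\ge\psi>0$ on all of $C$. Since the boundary rays of $C$ are irrational, $s_e\in C^*$.

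\emph{Step 3: the dual cycle.} By Step 1, $H^*$ is glued from the lattices
\begin{equation}\label{eq:Hdual}
b^\perp\subset N^*\qquad\text{and}\qquad N^*/\ZZ(k_es_e-m_0).
\end{equation}
Two consecutive vectors $s_j,s_{j+1}$ vanish at a common vertex $b$ and form a basis of $b^\perp$. Evaluating at $b$, we see that the usual relation in the fan lifts to
\[
s_{j-1}+s_{j+1}=-D_j^2\,s_j+\ell_jm_0 .
\]
In $H^*$ this becomes $s_{j-1}+s_{j+1}=(\ell_jk_j-D_j^2)s_j$. By Step 2, the cones $Q^\vee\cap b^\perp$ without the origin lie in $C^*$, and so do all $s_j$. Together with their translates they form a $\Phi$-invariant sequence in $C^*$ in which consecutive vectors are bases of the same orientation. Hence they subdivide $C^*$.
\end{proof}

\section{Strange duality}

\begin{theorem}\label{thm:main}
Let $(P,Q)$ be an admissible pair.
\begin{itemize}
\item[(a)] The Gabrielov numbers of $f$ are the Dolgachev numbers of $\wt X$, and the Gabrielov numbers of $\wt f$ are the Dolgachev numbers of $X$.
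\item[(b)] The cusp dual to $(Z,0)$ is $(\wt Z/\wt G,0)$, and the cusp dual to $(\wt Z,0)$ is $(Z/G,0)$.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:edges} it suffices to prove the first half of each statement.

(a) By Propositions~\ref{prop:dol} and~\ref{prop:gab}, both lists consist of the numbers $k_e$ for the edges $e$ of $Q$, each repeated $\ell_e$ times.

(b) Apply Step 1 above to $\wt Z$. The charts are equivariant, and $\wt G$ acts on each of them through its torus. So $\wt Z/\wt G$ is a cusp glued from the quotient charts.

The characters of $\wt T/\wt G$ are generated by the vectors $b-n_0$ with $b\in Q\cap N$. We identify this lattice with $N$ by $b-n_0\mapsto b$. Then the character $k_es_e-n_0$ of an edge $e$ of $P$ becomes $\nu_e$, by \eqref{eq:nu}. The cocharacter lattice becomes $N^*$, and $\mu\in M_\QQ$ has the image $\mu-\langle\mu,n_0\rangle m_0$. Write $\overline m=m-m_0$. The lattice of $\wt Z/\wt G$ is thus glued from the lattices $N^*/\ZZ\overline m$ for the vertices and $\nu_e^\perp$ for the edges of $P$.

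We compare this with \eqref{eq:Hdual} while going once around $\Delta$. The lattices belonging to the face $P\cap b^\perp$ and to its vertices are all identified with $b^\perp$, since $\langle\overline m,b\rangle=-1$ on this face. Let $e=[b,b']$ be an edge of $Q$. In $H^*$ the passage from $b^\perp$ to $b'^\perp$ is
\[
\mu\longmapsto\mu+\langle\mu,b'\rangle(k_es_e-m_0).
\]
In case (A) we have $k_es_e-m_0=\overline m'$, so the passage for $\wt Z/\wt G$ is the same. In case (B) the passage for $\wt Z/\wt G$ goes through $(cb+b')^\perp$ and is
\[
\mu\longmapsto\mu+\langle\mu,b'\rangle\,\overline m'\longmapsto\mu+\langle\mu,b'\rangle(\overline m'+c\,\overline m).
\]
It is again the same, because $\overline m'+c\,\overline m=k_es_e-m_0$. So the lattices and the monodromies agree.

The meridian belonging to a vertex $m\in P\cap b^\perp$ is a positive multiple of $\delta m_0$. Modulo $\overline m$ this is $\delta m\in Q^\vee\cap b^\perp$, which lies in $C^*$. So the quadrants agree as well.
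\end{proof}

\begin{theorem}\label{thm:virt}
Let $(P,Q)$ be admissible, let $P$ have width one, and let $\alpha_1,\alpha_2;\alpha_3,\alpha_4$ be the Dolgachev numbers of the virtual singularity. Then $(\wt Z,0)$ is isomorphic to
\[
xy=z^{\alpha_1}+w^{\alpha_2},\qquad zw=x^{\alpha_3}+y^{\alpha_4}.
\]
In particular, passing from any virtual ICIS to its dual interchanges the Dolgachev and the Gabrielov numbers, including their division into pairs.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:cusp} to $(Q,P)$ and the smooth fan with the rays $x,z,y,w$. The relations
\[
z+w=n_0,\qquad x+y=(p-q)z+qn_0=(q-p)w+pn_0
\]
show that the numbers $-D_j^2$ are $0,\,p-q,\,0,\,q-p$. By \eqref{eq:four}, the dual cusp has the resolution cycle $(\alpha_1,\alpha_3,\alpha_2,\alpha_4)$. Now use \eqref{eq:T2}.
\end{proof}

\begin{example}
Let $a,b,r$ be positive integers with $a+b<rab$. The virtual ICIS
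\[
(z+x^a)(z+y^b)-zw\ \text{ on }\ xy=w^r,\qquad (x^a+z^b)^r+yw-zw\ \text{ on }\ xy=zw
\]
are dual. For the first one, the $z$-axis is of type (A) with $k_e=2$. The $x$-axis is of type (B), with $\chi^m=x^az$, $\chi^{m'}=x^ay^b$ and $c=rb$, so $k_e=rab+a-b$. Continuing in this way, one finds the Dolgachev numbers $ra,rb;ra,rb$ and the Gabrielov numbers $rab+a-b,\,rab+b-a;\,r,r$. The cases $(a,b,r)=(2,1,2)$ and $(1,1,3)$ are $K^\flat_{1,-1}$ and $I_{1,-1}$.
\end{example}

For the functions of Table~\ref{Tab1} the group $G$ is trivial, and \eqref{eq:k}, \eqref{eq:nu} and \eqref{eq:four} give Table~\ref{Tab2}. For each polygon we list $(p,q)$ and $k_x,k_y;k_z,k_w$. The resulting Dolgachev and Gabrielov numbers are those of \cite{ET4}. Transposition permutes the first six rows as in \cite{ET4}. The last two rows are regarded there as self-dual. Here their transposes are different pairs with the same Dolgachev and Gabrielov numbers.

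\begin{table}[ht]
\small
\begin{tabular}{|c|cl|cl|c|c|l|}
\hline
Name & \multicolumn{2}{c|}{$P$} & \multicolumn{2}{c|}{$Q$} & Dol & Gab & ${\rm Dol}(\wt X)$\\
\hline
$J'_{2,-1}$ & $(0,2)$ & $2,6;2$ & $(0,2)$ & $2,6;2$ & $2,6;2,2$ & $2,6;2,2$ & $2,2,2,6$\\
$K'_{1,-1}$ & $(0,2)$ & $4,4;2$ & $(0,2)$ & $4,4;2$ & $4,4;2,2$ & $4,4;2,2$ & $2,2,4,4$\\
$K^\flat_{1,-1}$ & $(1,1)$ & $2,4;2,4$ & $(0,2)$ & $3,5;2$ & $2,4;2,4$ & $3,5;2,2$ & $2,2,3,5$\\
$L_{1,-1}$ & $(0,2)$ & $3,5;2$ & $(1,1)$ & $2,4;2,4$ & $3,5;2,2$ & $2,4;2,4$ & $2,2,4,4$\\
$L^\sharp_{1,-1}$ & $(1,1)$ & $2,5;2,3$ & $(1,1)$ & $2,5;2,3$ & $2,5;2,3$ & $2,5;2,3$ & $2,2,3,5$\\
$M_{1,-1}$ & $(0,2)$ & $3,3;3$ & $(0,2)$ & $3,3;3$ & $3,3;4,2$ & $3,3;4,2$ & $3,3,3,3$\\
$M^\sharp_{1,-1}$ & $(1,2)$ & $2,3;2,3$ & $(1,1)$ & $2,3;3,4$ & $2,3;3,4$ & $2,3;3,4$ & $2,3,3,4$\\
$I_{1,-1}$ & $(1,1)$ & $3,3;3,3$ & $(0,3)$ & $3,3;2$ & $3,3;3,3$ & $3,3;3,3$ & $2,2,2,3,3$\\
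\hline
\end{tabular}
\smallskip
\caption{Dolgachev and Gabrielov numbers}\label{Tab2}
\end{table}

\section{Zeta functions and Poincar\'e series}

Let $g$ be a regular function on a variety $U$. We consider the monodromy $h$ of the global fibre of $g$ along a large circle, or along a small circle around $0$. We denote its reduced zeta function
\[
(1-t)^{-\chi(U)}\prod_i\det(1-t\,h_*|H_i)^{(-1)^i}
\]
by $\overline\zeta_\infty(g)$ or $\overline\zeta_0(g)$ respectively. Like Euler characteristics, these functions can be computed with compact supports, so they are multiplicative for partitions of $U$ into locally closed subvarieties.

For a function $F$ on the toric variety of the cone over a lattice polytope $Q$ at height one, put
\[
\widehat\zeta_\bullet(F)=\prod_\sigma\overline\zeta_\bullet(F|_{O_\sigma})^{\Vol\sigma},\qquad \bullet=0,\infty .
\]
Here $\sigma$ runs over the faces of $Q$, $\Vol$ is the normalized lattice volume, and the open torus has $\Vol\emptyset=1$. This is the reduced zeta function of the pull-back of $F$ to any crepant toric resolution. In dimension three such a resolution always exists.

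Let $L$ be an abelian group of rank one with a homomorphism $\deg\colon L\to\QQ$, generated by elements $\vec x_1,\dots,\vec x_n$ of positive degree. Let $\wt X\subset\CC^n$ be an ICIS, not contained in a coordinate hyperplane, which is given by $L$-homogeneous polynomials $g_1,\dots,g_r$ of degrees $\vec d_1,\dots,\vec d_r$. We assume that $\omega=\sum\vec d_j-\sum\vec x_i$ has positive degree. For a finite quotient $K$ of $L$, in which $\omega$ has order $j$, put
\[
[K]=(1-t^j)^{|K|/j}.
\]
We write $L/l$ for $L/\ZZ l$. Let $Y_K$ be the set of orbits of $\operatorname{Hom}(L,\CC^*)$ in $\wt X\setminus\{0\}$ whose isotropy group has character group $K$. Define
\[
\mathcal P_{\wt X}(t)=\frac{\prod_j[L/\vec d_j]}{\prod_i[L/\vec x_i]},\qquad \Orb_{\wt X}(t)=\prod_K[K]^{\chi(Y_K)} .
\]
If $L=\ZZ$ and $\omega=1$, as in \cite{ET4}, these are the Poincar\'e series and the orbit function of \cite{EG1}. If $L=\ZZ$ and $\omega$ is arbitrary, they arise from these two functions by raising all zeros and poles to the power $\omega$.

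If $\wt X$ is a surface, an isotropy group acts faithfully on the normal line of its orbit. It acts by the character $\pm\omega$ of the volume form. Hence
\begin{equation}\label{eq:iso}
[K]=1-t^{|K|}\qquad\text{whenever }\dim\wt X=2\text{ and }Y_K\ne\emptyset .
\end{equation}

In the next lemma, $g=\sum_{i\in J}a_i\chi^{\mu_i}$ with $a_i\ne0$ is a function on a $d$-dimensional torus with cocharacter lattice $\Lambda$. Let $L_g$ be the cokernel of $(\mu_i)\colon\Lambda\to\ZZ^J$, and let $l_i\in L_g$ be the classes of the basis vectors. The symbol $[K]$ refers to $\omega=-\sum l_i$.

\begin{lemma}\label{lem:torus}
{\rm(a)} Let the $\mu_i$ be linearly independent. Then $\overline\zeta_0(g)=\overline\zeta_\infty(g)$. This function is $1$ if $|J|<d$, and $[L_g]^{(-1)^{d-1}}$ if $|J|=d$.

{\rm(b)} Let $|J|=d+1$, and let $L_g$ have rank one, with $\deg\omega>0$ and all $\deg l_i\ne0$. Then
\[
\overline\zeta_\infty(g)^{(-1)^{d-1}}=\prod_{\deg l_i<0}[L_g/l_i],\qquad
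\overline\zeta_0(g)^{(-1)^{d-1}}=[L_g/\omega]\prod_{\deg l_i>0}[L_g/l_i].
\]
\end{lemma}

\begin{proof}
(a) If $|J|<d$, the fibration has a trivial factor $\CC^*$. If $|J|=d>0$, the fibre is a covering with group $L_g$ of a general hyperplane in $(\CC^*)^d$, which has Euler characteristic $(-1)^{d-1}$. The monodromy is the covering transformation $-\omega$. The case $d=0$ is clear.

(b) The Newton polytope of the graph $\{g=y\}$, $y\in\CC^*$, is a simplex of dimension $d+1$. So the closure of the graph in a suitable smooth toric compactification is transversal to all orbits. We apply A'Campo's formula \cite{AC} to $y$, as in \cite{Gu}. Recall that a non-degenerate hypersurface with Newton polytope $\Sigma$ in a $d$-dimensional torus has Euler characteristic $(-1)^{d-1}\Vol\Sigma$ if $\dim\Sigma=d$, and $0$ otherwise \cite{Kh}. Hence only facets contribute. A facet $\Sigma$ with primitive inner normal $(\nu,j)\in\Lambda\oplus\ZZ$ contributes $(1-t^{|j|})^{(-1)^{d-1}\Vol\Sigma}$, to $\overline\zeta_0$ if $j>0$ and to $\overline\zeta_\infty$ if $j<0$.

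The facet opposite to $y$ has normal $(0,1)$ and volume $|L_g/\omega|$. For the facet opposite to $\mu_i$, the normal satisfies $\langle\mu_{i'},\nu\rangle=j$ for $i'\ne i$ and $\langle\mu_i,\nu\rangle=j+j'$ with $j'>0$. Such a $\nu$ exists exactly if $j\omega=j'l_i$. So $j$ has the sign of $\deg l_i$, and $|j|$ is the order of $\omega$ in $L_g/l_i$. The vertices of this facet have determinant $\pm|L_g/l_i|$ and lie at height $|j|$. Its volume is therefore $|L_g/l_i|/|j|$.
\end{proof}

In the situation of Section~\ref{sect:virt} we grade the ICIS $\wt X=\{xy-z^pw^q=\wt f=0\}$ by $L=M^*/N_0$. Then $\omega$ is the class of $b-n_0$ for $b\in Q\cap N$, and $|L/\omega|=|G|$.

\begin{theorem}\label{thm:zeta}
For every virtual singularity $\FF$ we have
\[
\widehat\zeta_\infty(\FF)=\mathcal P_{\wt X}(t)\cdot\Orb_{\wt X}(t),\qquad \widehat\zeta_0(\FF)=(1-t)^{|G|}\cdot\Orb_{\wt X}(t),
\]
and $\Orb_{\wt X}(t)=(1-t)^{-\Vol Q}\prod_{e\subset Q}(1-t^{\gamma_e})^{\ell_e}$.
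\end{theorem}

\begin{proof}
The orbits in $\wt X\cap\wt T$ form a general curve with Newton polygon $Q$. So the last formula follows from Theorem~\ref{thm:main}(a) and \eqref{eq:iso}. We now go through the orbits of $V$.

\emph{The torus.} On $T\times\CC^2$, with independent coordinates $\xi,\eta$ on $\CC^2$, consider
\begin{equation}\label{eq:Fprime}
F'=\xi\chi^\tau+\xi+\chi^{m_1}\eta^p+\chi^{m_2}\eta^q-\xi\eta-\chi_0 .
\end{equation}
Where $\eta\ne1+\chi^\tau$, we can solve for $\xi$, and the fibration is trivial with fibre $T\times\CC^*$. Where $\eta=1+\chi^\tau$, the function is the pull-back of $\FF$ to $T\times\CC$. So $F'$ and $\FF|_T$ have the same zeta functions.

On the torus $\xi\eta\ne0$, let $l_1,\dots,l_6$ be the classes of the six monomials in the order written. The relations between them are
\[
l_1+l_2=-l_5=pl_3+ql_4,\qquad \langle\tau,\nu\rangle l_1+\langle m_1,\nu\rangle l_3+\langle m_2,\nu\rangle l_4=-\langle m_0,\nu\rangle l_6\quad(\nu\in N).
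\]
Hence $L_{F'}=L$, where $l_1,\dots,l_4$ are the degrees of $x,y,z,w$, and $l_5=-\vec d_1$, $l_6=-\vec d_2$. By Lemma~\ref{lem:torus}(b), this torus contributes
\[
[L/\vec d_1][L/\vec d_2]\ \text{ to }\widehat\zeta_\infty,\qquad [L/\omega][L/x][L/y][L/z][L/w]\ \text{ to }\widehat\zeta_0 .
\]
On the three tori with $\xi\eta=0$ we use Lemma~\ref{lem:torus}(a). There are too few monomials, except on $\{\eta=0,\ \xi\ne0\}$ when $p=0$. In that case the contribution is $[L/w]^{-1}$, since $\vec d_1$ is then a multiple of the degree of $w$.

On the remaining orbits $\FF=\ff$ is weighted homogeneous, so they contribute equally to $\widehat\zeta_0$ and $\widehat\zeta_\infty$.

\emph{The orbits $O_b$.} If $P\cap b^\perp$ is a vertex, the contribution is $1$. Otherwise it is an edge $e=[m,m+\ell_e\theta]$ of type (A), and $\ff|_{O_b}=\chi^m(1+\chi^\theta)^{\ell_e}$. The map $(\chi^m,\chi^\theta)$ is a covering of tori with group $M^*/(N+\ZZ s_e)$. This group is $L/s_e$, because $b=k_es_e$. The fibre of $\ff$ is therefore a covering of $\CC\setminus\{0,-1\}$ with this group, and the monodromy is the covering transformation $n_0\equiv-\omega$. The contribution is $[L/s_e]^{-1}$.

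\emph{The orbits $O_e$ and the origin.} An edge $e$ of $Q$ contributes $(1-t^{\gamma_e})^{\ell_e}$ if it is of type (A), and $1$ if it is of type (B). The origin contributes $(1-t)^{-\Vol Q}$.

Finally, let $e'$ be an edge of $P$ of type (B), with partner $e$. The orbit $\wt O_{e'}\subset\wt X$ has an isotropy group with character group $L/s_{e'}$. By Proposition~\ref{prop:dol} and \eqref{eq:iso} we get $(1-t^{\gamma_e})[L/s_{e'}]^{-1}=1$. Multiplying all contributions by these trivial factors gives both formulas.
\end{proof}

In the first seven rows of Table~\ref{Tab2}, $\wt X$ runs through the five quadrangle ICIS, so all five polynomials computed in \cite{ET4} occur in Theorem~\ref{thm:zeta}. They occur in the same rows as there, with two exceptions. The polynomials attached in \cite{ET4} to $M_{1,-1}$ and $I_{1,-1}$ by means of Coxeter--Dynkin diagrams are the zeta functions of our rows $M^\sharp_{1,-1}$ and $M_{1,-1}$.

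The function \eqref{eq:Fprime} suggests how to proceed if no equation is a binomial. Let $\wt X\subset\CC^n$ be any $L$-graded ICIS as above. Let $N$ now be the kernel of the map $\ZZ^{n+r}\to L$ which sends the basis vectors to $\vec x_1,\dots,\vec x_n,-\vec d_1,\dots,-\vec d_r$. Let $Q\subset N_\RR$ be the Newton polytope of
\[
W=y_1g_1(x)+\dots+y_rg_r(x).
\]
It lies at height one with respect to the total degree in $y$. The coordinate forms $\mu_1,\dots,\mu_{n+r}\in N^*$ are non-negative on $Q$.

\begin{definition}
The \emph{transposed function} of $\wt X$ is $F=\sum_{i=1}^{n+r}\chi^{\mu_i}$ on $\operatorname{Spec}\CC[Q^\vee\cap N^*]$.
\end{definition}

\begin{theorem}\label{thm:all}
Let $\wt X$ be any $L$-graded ICIS as above, and let $F$ be its transposed function. Then
\[
\widehat\zeta_\infty(F)^{(-1)^{\dim\wt X}}=\mathcal P_{\wt X}(t)\cdot\Orb_{\wt X}(t),\qquad
\widehat\zeta_0(F)^{(-1)^{\dim\wt X}}=(1-t)^{|L/\omega|}\cdot\Orb_{\wt X}(t).
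\]
\end{theorem}

\begin{proof}
For fixed monomials, the coefficients which give an ICIS form a connected Zariski open set. By the equivariant Ehresmann theorem for the links, $\Orb_{\wt X}$ is constant on this set. So we may assume that the coefficients are general.

The open torus has dimension $n+r-1$, and $L_F=L$. By Lemma~\ref{lem:torus}(b), it remains to show that the other orbits contribute
\begin{equation}\label{eq:rest}
\Bigl(\Orb_{\wt X}(t)\prod_i[L/\vec x_i]^{-1}\Bigr)^{(-1)^{n+r}}.
\end{equation}

Let $I\subset\{1,\dots,n+r\}$ be a subset such that $J=I\cap\{1,\dots,n\}$ is not empty. Put $L_J=L/\langle\vec x_i\mid i\in J\rangle$. The face $Q_I=Q\cap\RR^I$ has dimension at most $|I|-2$. Put $v_I=\Vol Q_I$ if it is non-empty and of this dimension, and $v_I=0$ otherwise.

Let $\sigma$ be a non-empty face of $Q$, and let $I$ be the set of coordinates which do not vanish identically on it. Then $F|_{O_\sigma}=\sum_{i\notin I}\chi^{\mu_i}$. These exponents are independent, since the only linear relation between the $\mu_i$ involves all of them. We have $\dim O_\sigma=n+r-2-\dim\sigma$. By Lemma~\ref{lem:torus}(a), the orbit contributes only if $\dim\sigma=|I|-2$, and then $\sigma=Q_I$. Conversely, every $I$ with $v_I\ne0$ arises in this way. If $n+j\in I$, then $g_j$ contains a monomial in the variables indexed by $J$, so $\vec d_j$ vanishes in $L_J$. The group in Lemma~\ref{lem:torus}(a) is therefore $L_J$, and the contribution is
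\begin{equation}\label{eq:face}
[L_J]^{(-1)^{n+r-|I|-1}v_I}.
\end{equation}

On the other hand, let $T_I\subset\CC^{n+r}$ be the coordinate torus, and let $\mathcal G=\operatorname{Hom}(L,\CC^*)$ act so that $W$ is invariant. The isotropy group along $T_J$ has character group $L_J$. The projection
\[
\{(x,y)\in T_J\times\CC^r\mid W=1\}/\mathcal G\longrightarrow T_J/\mathcal G
\]
has the image $(T_J\setminus\wt X)/\mathcal G$. Its fibres are quotients of affine spaces by finite groups, so they have Euler characteristic one. The source is the disjoint union of the hypersurfaces $\{W=1\}$ in the tori $T_I/\mathcal G$, where $I\cap\{1,\dots,n\}=J$. Such a torus has character lattice $N\cap\ZZ^I$, of rank $|I|-1$, and the Newton polytope of $W-1$ is the pyramid of height one over $Q_I$. By \cite{Kh} the hypersurface has Euler characteristic $(-1)^{|I|}v_I$. Hence
\[
\sum_{I\cap\{1,\dots,n\}=J}(-1)^{|I|-1}v_I=\chi\bigl((\wt X\cap T_J)/\mathcal G\bigr)-\chi(T_J/\mathcal G).
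\]
The last Euler characteristic is $1$ if $|J|=1$ and $0$ otherwise. So the product of the factors \eqref{eq:face} is \eqref{eq:rest}.
\end{proof}

By Theorem~\ref{thm:zeta}, the numbers $\gamma_e>1$ of a virtual singularity can be read off from $\widehat\zeta_0$, which is a product of factors $1-t^{\gamma_e}$ and a power of $1-t$. Let us take this as the definition of the Gabrielov numbers of a transposed function. Then Theorem~\ref{thm:all} and \eqref{eq:iso} show that they are the Dolgachev numbers of $\wt X$, for every surface $\wt X$ as above. Every tuple with $\sum_{i=1}^n(1-1/\alpha_i)>2$ occurs: take $n-2$ general linear equations in $x_1^{\alpha_1},\dots,x_n^{\alpha_n}$, with the maximal grading.

\begin{remark}\label{rem:sharp}
The complete intersection hypothesis cannot be dropped from the zeta function formula, even for quadrangle singularities. By the monodromy theorem, the zeros and poles of a monodromy zeta function are roots of unity. Lenzing and de la Pe\~na \cite[Theorems 2 and 3]{LP} showed that the Poincar\'e series of a Fuchsian singularity of genus zero has this property for only 38 signatures. The quadruple $(2,2,2,7)$ is not one of them.
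\end{remark}

\end{document}
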